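\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\def\zp{\mathbb{Z}_p}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\ve{\varepsilon}
\def\vol{\operatorname{vol}}
\def\Nm{\operatorname{N}}

\begin{document}
\title[Sums of polynomially many products]{Sums of polynomially many products
in fields of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction} \label{sec1}

Throughout the paper $p$ is an odd prime and $\zp$ is the field with $p$
elements. For $x\in\zp$ we write $\overline x$ for the representative of $x$
in $(-p/2,p/2)$. For a subset $X$ of a field and $k\in\mathbb N$ we put
$$kX=\{x_1+\dots+x_k:\,x_i\in X\},\qquad X^k=\{x_1\cdots x_k:\,x_i\in X\}.$$
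If $kX=\zp$, then $X$ is said to be a basis of order $k$. Glibichuk and
Konyagin \cite{GK} asked how large $n$ and $N$ must be, in terms of $|A|$ and
$p$, to ensure that $NA^n=\zp$. They proved the following.

\begin{proposition}\label{prop1} (\cite{GK}). If $n>1$, $0<\ve<n$, and
$|A|>p^{1/(n-\ve)}$, then $A^n$ is a basis of order $O(4^n\log(2+1/\ve))$.
\end{proposition}

Behind this statement lies the estimate
$|NA^n-NA^n|\gg\min(p,|A|^n)$ with $N=O(4^n)$. The number $n$ of factors is
optimal here. The number $N$ of summands must be exponential in $n$ for
$A=\{0,1\}$, but this example says nothing about larger sets.

Proposition \ref{prop1} has been made explicit for subgroups \cite{CP},
extended to all finite fields \cite{Gli}, and complemented by estimates for
multilinear exponential sums \cite{Bou}. The Szemer\'edi--Trotter theorem is now
also available in $\zp$ (\cite{Lew}, \cite{MX}). However, these tools add one
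factor at a time, and every step multiplies the number of summands by a
constant. As far as we know, no subexponential bound for $N$ has been published
for general sets. Much more is known for small subgroups of $\zp^*$.
By a theorem of Konyagin \cite{Kon}, a subgroup with at least $\log p$ elements
is a basis of order $O_\ve((\log p)^{2+\ve})$.

We show that polynomially many summands give the optimal growth, up to $\ve$
in the exponent, for arbitrary sets.

\begin{theorem}\label{th1} For every $\ve\in(0,1/2]$ there is $C=C(\ve)$ with the
following property. If $A\subset\zp$, $|A|=t\geq2$, $n\geq8/\ve$, and
\begin{equation}\label{estN}
N\geq(n\log t)^C\exp\left(Cn\,t^{-1/C}\right),
\end{equation}
then
$$|NA^n|\geq\min\left(p,\,t^{(1-\ve)n}\right).$$
\end{theorem}

For $t\geq n^C$ the exponential factor in (\ref{estN}) is bounded. This gives a
polylogarithmic bound, as in Konyagin's theorem, with the
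asymptotically optimal number of factors, as in Proposition \ref{prop1}.

\begin{corollary}\label{cor1} For every $\ve>0$ there is $C=C(\ve)$ such that if
$A\subset\zp$, $|A|\geq(\log p)^C$, and $|A|^n\geq p^{1+\ve}$, then $A^n$ is a
basis of order at most $(\log p)^C$.
\end{corollary}

This is stronger than the bound $4^n$ as soon as $n>C\log\log p$. In the whole range
$$(\log p)^C\leq|A|\leq\exp\left((\log p)^{1-\ve}\right)$$
it replaces $4^n$ by the polynomial $n^{C/\ve}$. Since (\ref{estN}) does not
involve $p$, we also get a result in characteristic zero.

\begin{corollary}\label{cor2} If $A\subset\mathbb C$, $|A|=t\geq2$, $n\geq8/\ve$,
and (\ref{estN}) holds, then $|NA^n|\geq t^{(1-\ve)n}$.
\end{corollary}

Let us see how far Theorem \ref{th1} is from the truth. For $A=\{1,\dots,t\}$ we
have $|NA^n|\leq Nt^n$, so $1-\ve$ cannot be replaced by $1+\ve$. If $A$ is a
subgroup of order $t$, then $|NA^n|\leq\min(t^N,(N+1)^t)$. For $p>t^n$ the
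conclusion of the theorem therefore requires both $N\geq(1-\ve)n$ and
$N+1\geq t^{(1-\ve)n/t}$. Hence a power of $n$ and the exponential factor are both
needed in (\ref{estN}). The power of $\log t$ is probably superfluous, but we
have not been able to remove it. In particular, we do not improve
Proposition \ref{prop1} when $n$ is fixed and $p\to\infty$.

Theorem \ref{th1} will be deduced from a bound for the number of dilates of $A^n$
that lie in a short interval.

\begin{theorem}\label{th2} For every $\ve\in(0,1/2]$ there is $C=C(\ve)$ with the
following property. Let $A\subset\zp$, $|A|=t\geq2$, $n\geq2$,
$Q\geq(n\log t)^C\exp(Cn\,t^{-1/C})$, and
$$\Xi=\left\{\xi\in\zp:\ |\overline{\xi a}|\leq p/(6Q)\text{ for all }a\in A^n\right\}.$$
Then either $\Xi=\{0\}$ or $|\Xi|<4p\,t^{-(1-\ve)n}$.
\end{theorem}

To prove it, we attach a normed lattice to each set $A^j$. If the ranks of these
lattices are small, an inequality from \cite{GK} can be iterated with almost no
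loss. If some rank is large, we find a polynomial $w$ such that multiplication by
$w$ lowers degrees. With its help we lift the whole set $A$ to a number field,
although the degree of this field may be much larger than $n$. In the number
field we can use an archimedean absolute value.

Several ingredients have a history. The passage from small residues to algebraic
numbers is due to Konyagin \cite{Kon}, who treated the powers of one element; see
also \cite{BV}. Commuting operators are obtained from a Hankel form as in the flat
extension theorem of Curto and Fialkow \cite{CF}. The argument with a map of
maximal rank in Lemma \ref{lem4} is familiar from the theory of locally linearly
dependent operators (see \cite{BS}). In Section \ref{sec6} we adapt the use of
points that are close at one place, by which Loher and Masser \cite{LM} counted
algebraic numbers of bounded height.

Sections \ref{sec2}--\ref{sec6} contain the auxiliary statements. The theorems
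and the corollaries are proved in Section \ref{sec7}.

\section{On sets with a small multiple sumset} \label{sec2}

\begin{lemma}\label{lem1} There is an absolute constant $C_0$ with the following
property. Let $\emptyset\neq X\subset\zp$, $P\geq2$, $Q\geq1$,
$N\geq C_0Q^2\log^4(2P)$, and $|NX|<\min(p,P)$. Then the set
$$\Xi_0=\left\{\xi\in\zp:\ |\overline{\xi y}|\leq p/(6Q)\text{ for all }y\in X-X\right\}$$
contains a nonzero element, and $|\Xi_0|\geq p/(2P)$.
\end{lemma}
{\bf The proof of Lemma \ref{lem1}.} Put $r=\lceil\log_2P\rceil$ and
$m=\lceil36Q^2r^2\log(4P)\rceil$. For a suitable $C_0$ we have $mr\leq N$. Let $T$
be a maximal subset of $X-X$ whose subset sums are distinct. Then $|T|<r$, since
otherwise $|NX|\geq2^r\geq P$. By maximality, every element of $X-X$ is a
combination of elements of $T$ with coefficients $0,\pm1$. So for every
$\xi\notin\Xi_0$ there is $y\in T$ with $|\overline{\xi y}|>p/(6Qr)$.

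Let $f$ be the distribution of $\sum_{y\in T}\sum_{\nu=1}^m\omega_{y,\nu}y$, where
the $\omega_{y,\nu}$ are independent and uniform on $\{0,1\}$. It is supported on a
translate of $NX$. Since $|\cos\pi\alpha|\leq e^{-\alpha^2}$ for $|\alpha|\leq1/2$,
we have $|\hat f(\xi)|\leq1/(4P)$ for $\xi\notin\Xi_0$. By the Parseval identity,
$$\frac pP\leq\sum_\xi|\hat f(\xi)|^2\leq|\Xi_0|+\frac p{16P^2},$$
whence $|\Xi_0|\geq p/(2P)$. If $\Xi_0=\{0\}$, then $p\leq2P$, and the inversion
formula shows that $f$ is positive everywhere. This contradicts $|NX|<p$.

\section{Lattices attached to a product set} \label{sec3}

From here to the end of Section \ref{sec6} we suppose that $A,n,Q$ form a
counterexample to Theorem \ref{th2}, with $C$ sufficiently large in terms of $\ve$.
Thus, with
$$h=(1-\ve)\log t,$$
we have $\Xi\neq\{0\}$ and $4p/|\Xi|\leq e^{nh}$. Note that $\log t\leq2h$. After a
dilation we may assume that $1\in A$.

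Consider the polynomials with integer coefficients in the variables $X_a$,
$a\in A\setminus\{1\}$, and put $X_1=1$. Let $\mathcal P_j$ consist of the polynomials
of degree at most $j$, and let $\pi$ be the homomorphism to $\zp$ with
$\pi(X_a)=a$. For $\xi\in\Xi$ define a linear map $\phi_\xi:\mathcal P_n\to\Z$ by
setting $\phi_\xi(G)=\overline{\xi\pi(G)}$ for monomials $G$. Then
$|\phi_\xi(G)|\leq p/(6Q)$ for monomials, and $\phi_\xi(F)\equiv\xi\pi(F)\pmod p$
for all $F\in\mathcal P_n$. For $0\leq j\leq n$ let
$$I_j=\{F\in\mathcal P_j:\ \phi_\xi(FG)=0\text{ for all }\xi\in\Xi,\
G\in\mathcal P_{n-j}\},\qquad \Lambda_j=\mathcal P_j/I_j.$$
The group $\Lambda_j$ is free abelian. We denote its rank by $d_j$. As $\Xi\neq\{0\}$,
the map $\pi$ is well defined on $\Lambda_j$.

We equip $\Lambda_j\otimes\R$ with the norm whose unit ball is the convex hull of the
elements $\pm G$, where $G\in\mathcal P_j$ is a monomial. Put
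$$B_j(R)=\{x\in\Lambda_j:\,\|x\|\leq R\}.$$
For $j+j'\leq n$, multiplication of polynomials induces a commutative and associative
product $\Lambda_j\times\Lambda_{j'}\to\Lambda_{j+j'}$, and $\|xy\|\leq\|x\|\|y\|$.
Multiplication by $1\in\Lambda_{j'}$ gives a natural map $\Lambda_j\to\Lambda_{j+j'}$.
It need not be injective.

\begin{lemma}\label{lem2} Let $0\leq j\leq n$ and $R,\lambda\geq1$.

(i) The map $\pi$ is injective on $B_j(Q)$, and $|B_j(Q)|\leq\min(e^{nh},p/3+1)$.

(ii) If $1\leq s\leq d_j$ is an integer, then $|B_j(R)|\geq(R/s)^s$.

(iii) $|B_j(\lambda R)|\leq(2\lambda+1)^{d_j}|B_j(R)|$.

(iv) $1\leq d_j\leq2nh/\log Q$.
\end{lemma}
{\bf The proof of Lemma \ref{lem2}.} (i) Let $\pi(x)=0$ and $\|x\|\leq2Q$. For
$\xi\in\Xi$ and a monomial $G\in\mathcal P_{n-j}$, the integer $\phi_\xi(xG)$ is
divisible by $p$ and has absolute value at most $p/3$. Hence $x=0$. Next, for
$x\in B_j(Q)$ and $\xi\in\Xi$ we have $|\overline{\xi\pi(x)}|\leq p/6$. This gives
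$|B_j(Q)|\leq p/3+1$. It also shows that the Fourier transform of the indicator of
$\Xi$ has modulus at least $|\Xi|/2$ at $\pi(x)$. By the Parseval identity,
$|B_j(Q)|\leq4p/|\Xi|\leq e^{nh}$.

(ii) Take combinations of $s$ linearly independent monomials with integer
coefficients from $[0,R/s]$.

(iii) Choose a maximal subset of $B_j(\lambda R)$ with mutual distances greater than
$R$. Comparing volumes, we see that it has at most $(2\lambda+1)^{d_j}$ points. The
translates of $B_j(R)$ by these points cover $B_j(\lambda R)$.

(iv) We have $d_j\geq1$ because $\pi(1)\neq0$. The number $s=[2nh/\log Q]+1$ is at
most $Q^{1/2}$. If $s\leq d_j$, then (ii) gives $|B_j(Q)|\geq Q^{s/2}>e^{nh}$, which
contradicts (i). The lemma is proved.

By (i), the natural maps are injective on $B_j(Q)$. So $|B_j(R)|$ is nondecreasing
in $j$ when $R\leq Q$.

We now fix the parameters. Let $\eta=1/\lceil50/\ve\rceil$ and
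$$D=\min(t^{\eta/10},n\log t),\quad\gamma=\frac\eta{\log D},\quad
M=D^{2000/\eta},\quad L=10^6\eta^{-3}.$$
Thus $\gamma\log M=2000$. By (iv) we have $C\leq2t^{1/C}\log t$. So, by the choice
of $C$, we may assume that $t$, and with it $p$, $h$ and $D$, exceed any given
function of $\ve$. For large $C$, the hypothesis on $Q$ and (iv) give
\begin{equation}\label{param}
d_j\leq\frac{2nh}{\log Q}\leq D,\qquad Q\geq\max(M^L,nMD^2),\qquad
\log D\leq\frac{\eta h}5.
\end{equation}

Denote $b_j=\log|B_j(1)|$. Clearly, $b_1\geq\log t$.

\begin{lemma}\label{lem3} Let $1\leq j\leq n$, and let $d_{j'}\leq\gamma j'h$ for
all $j'$ with $j<j'\leq n$. Then
$$[n/j]\,b_j\leq(1+17\eta)nh.$$
\end{lemma}
{\bf The proof of Lemma \ref{lem3}.} It is shown in (\cite{GK}, Section 3) that for
$X,Y\subset\zp$ with $|Y|>1$
$$|2XY-2XY+Y^2-Y^2|\geq\frac{|X||Y|(p-1)}{|X||Y|+p-1}.$$
The right side is at least $\frac12\min(|X||Y|,p-1)$. Let $1\leq r'\leq r$,
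$r+r'\leq n$, and take $X=\pi(B_r(1))$, $Y=\pi(B_{r'}(1))$. The set on the left lies
in $\pi(B_{r+r'}(6))$, which has fewer than $(p-1)/2$ elements. Therefore
$|B_{r+r'}(6)|\geq|X||Y|/2$, and Lemma \ref{lem2} (iii) yields
\begin{equation}\label{super}
b_{r+r'}\geq b_r+b_{r'}-4d_{r+r'}.
\end{equation}

Put $s=[n/j]$. Split $sj$ into $\lceil s/2\rceil j$ and $[s/2]j$, and continue in
the same way until all parts are equal to $j$. Apply (\ref{super}) at each splitting.
Splittings of generation $\nu\geq0$ occur only if $2^\nu<n$. At most $2^\nu$
numbers are split in this generation, each of them exceeds $j$, and their sum is at
most $n$. So the loss in this generation is at most $4\min(2^\nu D,\gamma nh)$. The
generations with $2^\nu\leq n/D^2$ lose at most $8n/D\leq\eta nh$ in total. There are
at most $4\log D$ other generations, and they lose at most $16\eta nh$. Hence
$sb_j\leq b_{sj}+17\eta nh$. It remains to recall that $b_{sj}\leq nh$.

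\section{Main lemmata} \label{sec4}

We call an integer $k\in[1,n]$ admissible if $d_k\geq\gamma kh/6$. By
(\ref{param}), an admissible $k$ satisfies
\begin{equation}\label{smallk}
k\leq\frac{12n}{\gamma\log Q}\leq\frac nL.
\end{equation}
The next lemma is the heart of the proof. It provides an element $w$ that lowers degrees.

\begin{lemma}\label{lem4} Let $k$ be admissible. Then there exist a positive integer
$m$ with $m+3k\leq n/10$, a number $R\in[MD^2,Q]$, and an element $w\in\Lambda_{2k}$
such that $\pi(w)\neq0$, $\|w\|\leq4M^2$,
\begin{equation}\label{slow}
|B_{m+3k}(R)|\leq e^{100kh}|B_m(R)|,
\end{equation}
and
\begin{equation}\label{lower}
w\Lambda_{m+k}\subset Y'.
\end{equation}
Here $Y$ is the image of $\Lambda_m$ in $\Lambda_{m+3k}$, and
$Y'=\Lambda_{m+3k}\cap(Y\otimes\Q)$.
\end{lemma}
{\bf The proof of Lemma \ref{lem4}.} The numbers $|B_{5k\nu}(\nu MD^2)|$, where
$1\leq\nu\leq n/(50k)$, lie between $1$ and $e^{nh}$. There are at least $n/(100k)$
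ratios of consecutive terms, so one of them is at most $e^{100kh}$. Thus there are
$j$ and $R\geq MD^2$ with $j+5k\leq n/10$, $R+MD^2\leq Q$, and
\begin{equation}\label{slow2}
|B_{j+5k}(R+MD^2)|\leq e^{100kh}|B_j(R)|.
\end{equation}
Put $m=j+2k$. Then (\ref{slow}) follows.

Let $V$ be the subspace of $\Lambda_{m+k}\otimes\Q$ spanned by the image of
$\Lambda_j$. For $v\in\Lambda_m\otimes\Q$ consider the linear map
$$f_v:\Lambda_k\otimes\Q\to(\Lambda_{m+k}\otimes\Q)/V,\qquad f_v(u)=uv+V.$$
Choose $v$ so that the rank of $f_v$ is maximal. We can do this with
$v\in B_m(D^2)$. Indeed, write $v$ in a basis consisting of $d_m\leq D$ monomials. A
minor of $f_v$ is a polynomial of degree at most $D$ in the coordinates of $v$. If
this polynomial is nonzero, it does not vanish at some point with integer
coordinates from $[0,D]$.

By Lemma \ref{lem2} (ii),
$$|B_k(M)|\geq M^{d_k/2}\geq e^{2000kh/12}>e^{100kh}.$$
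For $u\in B_k(M)$, translate the image of $B_j(R)$ in $\Lambda_{m+k}$ by $uv$. Each
translate has $|B_j(R)|$ elements and lies in $B_{m+k}(R+MD^2)$. By (\ref{slow2}), two
of them intersect. Taking the difference, we find $u\in B_k(2M)$ with $u\neq0$ and
$uv\in V$. By Lemma \ref{lem2} (i), $\pi(u)\neq0$.

Let $x\in\Lambda_m$. We claim that $f_x(u)$ belongs to the image of $f_v$. Let
$f_v(u_1),\dots,f_v(u_r)$ be a basis of this image. If the claim were false, then
for small rational $\lambda\neq0$ the vectors
$$f_{v+\lambda x}(u_1),\ \dots,\ f_{v+\lambda x}(u_r),\quad
\lambda^{-1}f_{v+\lambda x}(u)=f_x(u)$$
would be linearly independent. This contradicts the choice of $v$.

Thus $ux=u'v+y$ with $u'\in\Lambda_k\otimes\Q$ and $y\in V$. Multiplying by $u$, we get
$$u^2x=u'(uv)+uy.$$
Both $uv$ and $y$ lie in $V$. So $u^2x$ lies in the span of the image of
$\Lambda_{j+k}$. Hence $u^2cx\in Y'$ for every $c\in\Lambda_k$. The products $cx$
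generate $\Lambda_{m+k}$, and we can take $w=u^2$.

\begin{lemma}\label{lem5} Suppose that an admissible integer exists. Then there are
algebraic numbers $\tilde a$ $(a\in A)$, with $\tilde1=1$, such that the homomorphism
$\sigma$ given by $\sigma(X_a)=\tilde a$ has the following properties:

(i) if $\sigma(F)=0$, then $\pi(F)=0$;

(ii) $\sigma$ vanishes on $I_j$, and so is defined on $\Lambda_j$, for all $j\leq n/10$.
\end{lemma}
{\bf The proof of Lemma \ref{lem5}.} Let $k$ be admissible, apply Lemma \ref{lem4},
and represent $w$ by a polynomial from $\mathcal P_{2k}$. The space $Y\otimes\Q$ has a
basis of at most $D$ monomials. So every class of $Y'/Y$ contains an element of norm
at most $D$, and $[Y':Y]\leq|B_{m+3k}(D)|<p$.

Let $\Z_{(p)}$ be the ring of rational numbers with denominators prime to $p$, and
let $\mathcal M=\mathcal P_m\otimes\Z_{(p)}$. By (\ref{lower}) and the bound for the index,
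for every monomial $c\in\mathcal P_k$ there is a linear map
$T_c:\mathcal M\to\mathcal M$ such that
\begin{equation}\label{defT}
wcx-T_cx\in I_{m+3k}\otimes\Z_{(p)}\qquad(x\in\mathcal M).
\end{equation}
Fix a nonzero $\xi\in\Xi$ and put $\langle x,y\rangle=\phi_\xi(xy)$ for
$x,y\in\mathcal M$. Using (\ref{defT}) to remove $T_{c_1},\dots,T_{c_s}$ in this order,
we obtain
\begin{equation}\label{prodT}
\langle T_{c_1}\cdots T_{c_s}x,y\rangle=\phi_\xi(w^sc_1\cdots c_sxy)
\qquad\text{if }2m+3sk\leq n.
\end{equation}
In particular, $T_c$ is self-adjoint. Therefore it acts on the quotient
$\mathcal M'$ of $\mathcal M$ by the radical of the form. This quotient is a free
$\Z_{(p)}$-module of finite rank, and the form is nondegenerate on it. By
(\ref{prodT}), the operators $T_c$ commute on $\mathcal M'$, and
$T_cT_{c'}=T_{cc'}T_1$ whenever $cc'\in\mathcal P_k$. Let $\mathcal O$ be the
$\Z_{(p)}$-algebra of operators on $\mathcal M'$ that they generate. It is commutative, and
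it is free of finite rank as a module.

Since $\langle x,1\rangle\equiv\xi\pi(x)\pmod p$, the map $\pi$ is defined on
$\mathcal M'$. By (\ref{defT}), $\pi(T_cx)=\pi(wc)\pi(x)$. So there is a ring
homomorphism $\chi:\mathcal O\to\zp$ with $\chi(T_c)=\pi(wc)$. Take a minimal prime
ideal $\mathfrak q$ of $\mathcal O$ contained in $\ker\chi$. It consists of zero
divisors, so $p\notin\mathfrak q$. Hence $\mathcal O/\mathfrak q$ is a subring of a
number field. Let $\theta_c$ be the image of $T_c$ in it. As
$\chi(\theta_1)=\pi(w)\neq0$, we may put $\tilde a=\theta_{X_a}/\theta_1$. The map
$\chi$ extends to $(\mathcal O/\mathfrak q)[1/\theta_1]$ and sends $\tilde a$ to $a$.
This proves (i). Note also that $\theta_c=\theta_1\sigma(c)$ for all monomials
$c\in\mathcal P_k$.

Finally, let $F\in I_j$, $1\leq j\leq n/10$, and $s=\lceil j/k\rceil$, so that
$sk\leq n/5$. Write every monomial of $F$ as $c_1\cdots c_s$ with monomials
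$c_\nu\in\mathcal P_k$, and replace it by $T_{c_1}\cdots T_{c_s}$. The resulting
operator $T$ satisfies
$$\langle Tx,y\rangle=\phi_\xi(Fw^sxy)=0,$$
because $2sk+2m\leq n-j$. Thus $T=0$ in $\mathcal O$, and $\theta_1^s\sigma(F)=0$.
Since $I_0=0$, this proves (ii).

Fix such numbers $\tilde a$. Let $K$ be the field that they generate, and let
$d=[K:\Q]$. Let $\mathfrak a$ be the fractional ideal generated by all $\tilde a$.
For an embedding $\tau:K\to\mathbb C$ put $\mu_\tau=\max_a|\tau\tilde a|\geq1$. The height
of the lifted set is
$$H=\Nm(\mathfrak a)^{-1}\prod_\tau\mu_\tau\geq1,$$
where the product is taken over all $d$ embeddings. For $j\leq n/10$ and
$x\in\Lambda_j$ we have $\sigma(x)\in\mathfrak a^j$. Therefore
\begin{equation}\label{liouv}
\frac{|\tau\sigma(x)|}{\mu_\tau^j}\leq\|x\|\ \text{ for all }\tau,\qquad
\prod_\tau\frac{|\tau\sigma(x)|}{\mu_\tau^j}\geq H^{-j}\ \text{ if }\sigma(x)\neq0.
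\end{equation}

\begin{lemma}\label{lem6} We have $d\leq2nh/\log Q$, and for every admissible $k$
$$H^k\leq e^{100kh}M^{3d}.$$
\end{lemma}
{\bf The proof of Lemma \ref{lem6}.} Take $m,R,w,Y,Y'$ from Lemma \ref{lem4} for the
given $k$. For monomials $c\in\mathcal P_k$ put $\vartheta_c=\sigma(w)\sigma(c)$. By
Lemma \ref{lem5} (i), $\vartheta_1\neq0$. By (\ref{lower}),
\begin{equation}\label{incl}
\vartheta_c\,\sigma(Y)\subset\sigma(Y').
\end{equation}
So the $\Q$-span of $\sigma(Y)$ is stable under all $\vartheta_c$. It is then stable
under $1/\vartheta_1$, and hence under all $\tilde a$. It contains $1$, so it equals
$K$. Thus $d\leq s\leq d_m$, where $s$ is the rank of $Y$. This gives the first
assertion, and also $d\leq s\leq D$.

Let $\Omega\subset Y\otimes\R$ be the image of the unit ball of $\Lambda_m\otimes\R$.
Let $\Omega'\supset\Omega$ be the intersection of $Y\otimes\R$ with the unit ball of
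$\Lambda_{m+3k}\otimes\R$. Put $\omega=\vol\Omega'/\vol\Omega$. The body $\Omega$
contains $s$ independent points of $Y$. So both $Y$ and $Y'$ have fundamental domains
inside $s\Omega$, and
$$|B_m(R)|\leq\frac{(R+s)^s\vol\Omega}{\det Y},\qquad
|B_{m+3k}(R)|\geq\frac{(R-s)^s\vol\Omega'}{\det Y'}.$$
Since $R\geq MD^2$, it follows from (\ref{slow}) that
\begin{equation}\label{index}
[Y':Y]\,\omega\leq2e^{100kh}.
\end{equation}

Consider the norm form $\Phi(z)=\prod_\tau\sum_cz_c\tau(\vartheta_c)$. By Gauss's
lemma, its content is $\Nm(\mathfrak b)$, where $\mathfrak b=\sigma(w)\mathfrak a^k$ is
the ideal generated by the $\vartheta_c$. By (\ref{incl}), the polynomial
$[\sigma(Y'):\sigma(Y)]\Phi(z)$ is, up to sign, the determinant of a matrix of integer
linear forms. Hence
\begin{equation}\label{fin}
\Nm(\mathfrak b)^{-1}\leq[\sigma(Y'):\sigma(Y)]\leq[Y':Y].
\end{equation}

Now we treat the archimedean places. Take a maximal family of disjoint translates of
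$\Omega$ with centres in $s^{-1}\Omega'$. They lie in $(1+1/s)\Omega'$, so there are at
most $3\omega$ of them. The corresponding translates of $2\Omega$ cover
$s^{-1}\Omega'$. Applying the surjection $\sigma:Y\otimes\R\to K\otimes\R$, we get
$$\vol\sigma(\Omega')\leq3\omega(2s)^d\vol\sigma(\Omega).$$
If the $z_c$ are real and $\sum|z_c|\leq1$, then multiplication by
$\sum z_c\vartheta_c$ maps $\sigma(\Omega)$ into $4M^2\sigma(\Omega')$. So for such $z$
$$|\Phi(z)|\leq3\omega(8sM^2)^d.$$
For every $\tau$ select a monomial $c$ that maximizes $|\tau\vartheta_c|$. Let the
$z_c$ for the selected monomials be independent and uniform in $[-1/d,1/d]$, and let
the other $z_c$ be zero. For each $\tau$, the inequality
$$\Big|\sum_cz_c\tau(\vartheta_c)\Big|\geq\frac1{2d^2}\max_c|\tau\vartheta_c|$$
fails with probability at most $1/(2d)$. So for some $z$ it holds for all $\tau$, and
\begin{equation}\label{inf}
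\prod_\tau\max_c|\tau\vartheta_c|\leq3\omega(16D^3M^2)^d.
\end{equation}
The product of the left sides of (\ref{fin}) and (\ref{inf}) equals $H^k$, since the
norm of $\sigma(w)$ cancels. By (\ref{index}),
$H^k\leq6e^{100kh}(16D^3M^2)^d\leq e^{100kh}M^{3d}$.

\section{Kneser's theorem for fields and its consequences} \label{sec5}

For $\Q$-subspaces $V,W$ of $K$ let $\langle VW\rangle$ be the span of the products.
The stabilizer $\{x\in K:\,xV\subset V\}$ of a nonzero subspace $V$ is a subfield. Hou,
Leung and Xiang \cite{HLX} proved that, for nonzero $V$ and $W$,
$$\dim\langle VW\rangle\geq\dim V+\dim W-\dim F,$$
where $F$ is the stabilizer of $\langle VW\rangle$. Denote by $\delta_j$ the dimension
of the span of $\sigma(\mathcal P_j)$.

\begin{lemma}\label{lem7} For all positive integers $k,s$ we have
$\delta_{sk}\geq\min(d,s\delta_k/2)$.
\end{lemma}
{\bf The proof of Lemma \ref{lem7}.} Let $U$ be the span of $\sigma(\mathcal P_k)$.
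Suppose that $\langle U^s\rangle\neq K$, and let $F$ be the stabilizer of
$\langle U^s\rangle$. Then $F\neq K$, so $U\not\subset F$. Since $1\in U$, the space
$W=\langle FU\rangle$ satisfies $\dim W\geq2\dim F$. We have
$\langle W^s\rangle=\langle U^s\rangle$, and for $\nu\leq s$ the stabilizer of
$\langle W^\nu\rangle$ is contained in $F$. So every multiplication by $W$ adds at
least $\frac12\dim W\geq\delta_k/2$ to the dimension, and the lemma follows.

\begin{lemma}\label{lem8} For $j\leq n/10$ we have
$$d_j\log(Q/D)\leq\delta_j\Big(\log(3Q)+\frac jd\log H\Big).$$
\end{lemma}
{\bf The proof of Lemma \ref{lem8}.} By Lemmas \ref{lem2} and \ref{lem5}, the set
$\sigma(B_j(Q))$ has at least $(Q/D)^{d_j}$ elements. It lies in a subspace of
$K\otimes\R$ of dimension $\delta_j$. Use the norm $\max_\tau|\tau y|/\mu_\tau^j$ on this
subspace. By (\ref{liouv}), the elements have norms at most $Q$ and mutual distances at
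least $H^{-j/d}$. So their number is at most $(3QH^{j/d})^{\delta_j}$.

We can now collect everything that we need to know about the lift.

\begin{lemma}\label{lem9} An admissible integer exists, so that $K$ is defined.
Moreover, there is a positive integer $i$ such that, with $J=6100\eta^{-2}i$,
$$\gamma ih/6\leq d\leq\gamma ih,\qquad H\leq e^{6100h},\qquad J\leq\eta n,$$
$$b_J\leq(1+20\eta)Jh,\qquad d_j\leq3d\quad(0\leq j\leq J).$$
\end{lemma}
{\bf The proof of Lemma \ref{lem9}.} We have $b_1\geq\log t>(1+17\eta)h$. By Lemma
\ref{lem3} with $j=1$, there is $k\in[1,n]$ with $d_k>\gamma kh$. Take the largest such
$k$. It is admissible, and $100kh\leq d_k\log M$. By Lemmas \ref{lem6} and \ref{lem8},
$$d_k\log(Q/D)\leq\delta_k(\log(3Q)+3\log M)+d_k\log M.$$
Since $Q\geq M^L$, we conclude that $\delta_k\geq d_k/2$.

Put $s=\lceil2d/\delta_k\rceil$ and $i=sk$. Then $2\leq s\leq3d/\delta_k$, and
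$$\gamma ih\leq sd_k\leq2s\delta_k\leq6d.$$
Together with $d\leq2nh/\log Q$, this gives $i\leq n/L$, as in (\ref{smallk}). Hence
$J\leq\eta n$. By Lemma \ref{lem7} we have $\delta_i=d$. Therefore $d_i\geq d$, and $i$
is admissible. On the other hand, $i>k$, so $d\leq d_i\leq\gamma ih$. Lemma \ref{lem6},
applied to $i$, now gives
$$i\log H\leq100ih+3\gamma ih\log M=6100ih.$$
Next, $J>k$ and $[n/J]\geq(1-\eta)n/J$. So the bound for $b_J$ follows from Lemma
\ref{lem3}. Finally, for $j\leq J$
$$j\log H\leq6100^2\eta^{-2}\cdot6d/\gamma\leq Ld\log M\leq d\log Q,$$
and Lemma \ref{lem8} shows that $d_j\leq3d$.

\section{Some inequalities at an archimedean place} \label{sec6}

We keep the notation of Lemma \ref{lem9} and put
$$\ell=\eta J=6100\,i/\eta,\qquad R=t^{\ell/d}.$$
By (\ref{param}), $i\leq6d\log D/(\eta h)\leq2D$. Also,
$\log R\leq2\ell h/d\leq37\eta^{-1}\log M$. Therefore
\begin{equation}\label{ell}
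200\ell\leq D^2\leq t,\qquad R\leq Q.
\end{equation}
Fix an embedding $\tau$ of $K$. Let $\kappa=1$ if $\tau$ is real, and $\kappa=2$
otherwise. Write $\mu=\mu_\tau$, and $x^*=\tau\sigma(x)$ for $x\in\Lambda_j$, $j\leq J$.

The $t$ numbers $\tau\tilde a$ are distinct and lie in $[-\mu,\mu]^\kappa$. Divide this
interval or square into $[(t/\ell)^{1/\kappa}]^\kappa$ equal cells. One cell contains at
least $\ell$ of the numbers. So there are distinct $a_1,\dots,a_\ell\in A$ with
\begin{equation}\label{close}
|\tau\tilde a_\alpha-\tau\tilde a_{\alpha'}|\leq\rho\mu,\qquad
\rho=6(\ell/t)^{1/\kappa}.
\end{equation}
For $\ell\leq j\leq J$ and $0\leq\nu<\ell$ denote
$$\Delta_{j,\nu}=2^{\ell+1}\rho^\nu R\mu^j.$$

\begin{lemma}\label{lem10} There is a set $S_{j,\nu}\subset B_j(R)$ such that
$|x^*-y^*|>\Delta_{j,\nu}$ for distinct $x,y\in S_{j,\nu}$, and
$$|S_{j,\nu}|\geq t^\nu H^{-i}(200\ell)^{-\ell}(2d)^{-d}.$$
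\end{lemma}
{\bf The proof of Lemma \ref{lem10}.} Put $Z=t^\nu H^{-i}(200\ell)^{-\ell}$ and
$q=[Z^{1/d}/d]$. If $q=0$, take $S_{j,\nu}=\{0\}$. Otherwise $q^d\geq Z(2d)^{-d}$ and
$dq\leq R$. Put $r=[R/(dq)]\geq R/(2dq)$. Since $\delta_i=d$ (see the proof of Lemma
\ref{lem9}), there are monomials $x_1,\dots,x_d\in\mathcal P_i$ whose images form a basis
of $K$. Choose $a\in A$ with $|\tau\tilde a|=\mu$, and let
$$S_{j,\nu}=\left\{rX_a^{j-i}(c_1x_1+\dots+c_dx_d):\ c_1,\dots,c_d\in\{0,\dots,q-1\}\right\}.$$
This set has $q^d$ elements and lies in $B_j(R)$. A difference of two of its elements
is $rX_a^{j-i}y$, where $y\in B_i(dq)$ and $\sigma(y)\neq0$. By (\ref{liouv}),
$$\left(|y^*|/\mu^i\right)^\kappa(dq)^{d-\kappa}\geq H^{-i}.$$
Consequently,
$$r\mu^{j-i}|y^*|\geq\tfrac12R\mu^j\left(H^i(dq)^d\right)^{-1/\kappa}
\geq\tfrac12R\mu^j\left((200\ell)^\ell t^{-\nu}\right)^{1/\kappa}>\Delta_{j,\nu}.$$
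In the last step we used that $(2^{\ell+2}6^\nu)^\kappa\ell^\nu<(200\ell)^\ell$.

Denote $g(j)=\log|B_j(R)|$ and $\lambda=\log t-7\eta h>0$.

\begin{lemma}\label{lem11} For $\ell\leq j\leq J$ we have
$$(\ell-1)g(j)\geq\sum_{\nu=1}^{\ell-1}\left(g(j-\nu)+\nu\lambda\right).$$
\end{lemma}
{\bf The proof of Lemma \ref{lem11}.} To every tuple $z=(z_0,\dots,z_{\ell-1})$ with
$z_\beta\in B_{j-\beta}(R)$ we assign the values
$$y_\alpha(z)=\sum_{\beta=0}^{\ell-1}z_\beta X_{a_\alpha}^\beta\in B_j(\ell R)
\qquad(1\leq\alpha\leq\ell).$$
These values determine $z$. Indeed, they determine all $\pi(z_\beta)$ by Lagrange
interpolation in $\zp$, and $\pi$ is injective on $B_{j-\beta}(R)$.

Let $0\leq\nu<\ell$, and suppose that $z$ and $z'$ have the same values
$y_1,\dots,y_\nu$. The complex polynomial
$f(X)=\sum_\beta(z_\beta-z'_\beta)^*X^\beta$ vanishes at
$\tau\tilde a_1,\dots,\tau\tilde a_\nu$. So $f(\tau\tilde a_{\nu+1})$ is the product of
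$\prod_{\alpha\leq\nu}(\tau\tilde a_{\nu+1}-\tau\tilde a_\alpha)$ and the divided
difference of $f$ at $\tau\tilde a_1,\dots,\tau\tilde a_{\nu+1}$. The divided difference
of $X^\beta$ has modulus at most $\binom\beta\nu\mu^{\beta-\nu}$. The coefficient of
$X^\beta$ in $f$ has modulus at most $2R\mu^{j-\beta}$. By (\ref{close}),
$$|y_{\nu+1}(z)^*-y_{\nu+1}(z')^*|\leq(\rho\mu)^\nu\cdot2R\mu^{j-\nu}
\sum_{\beta<\ell}\binom\beta\nu\leq\Delta_{j,\nu}.$$

Thus, when $y_1,\dots,y_\nu$ are given, the translates of $S_{j,\nu}$ by the possible
values of $y_{\nu+1}$ are disjoint. They lie in $B_j((\ell+1)R)$. By Lemma \ref{lem2}
(iii) and the bound $d_j\leq3d$, there are at most $(5\ell)^{3d}e^{g(j)}/|S_{j,\nu}|$
possible values. Counting the tuples $z$ in this way and using Lemma \ref{lem10}, we get
\begin{equation}\label{count}
\sum_{\nu=0}^{\ell-1}g(j-\nu)\leq\sum_{\nu=0}^{\ell-1}\left(g(j)-\nu\log t+E\right),
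\end{equation}
where
$$E=i\log H+\ell\log(200\ell)+3d\log(5\ell)+d\log(2d).$$
By Lemma \ref{lem9}, the first term is at most $6100ih=\eta\ell h$. By (\ref{ell}) and
(\ref{param}), the second term is at most $2\ell\log D\leq\eta\ell h$. The sum of the
last two terms is at most $8d\log D\leq8\eta ih\leq\eta\ell h$. So
$$\ell E\leq3\eta\ell^2h\leq7\eta h\sum_{\nu=1}^{\ell-1}\nu,$$
and the lemma follows from (\ref{count}).

\section{The proofs of the main results} \label{sec7}

{\bf The proof of Theorem \ref{th2}.} Suppose that there is a counterexample, and apply
the results of Sections \ref{sec3}--\ref{sec6} to it. The inequality
$g(j)\geq(j-\ell)\lambda$ is obvious for $j\leq\ell$. By Lemma \ref{lem11} and
induction, it holds for all $j\leq J$. Thus
$$g(J)\geq(1-\eta)J\lambda\geq J(\log t-9\eta h).$$
On the other hand, by Lemma \ref{lem2} (iii) and Lemma \ref{lem9},
$$g(J)\leq b_J+3d\log(3R)\leq(1+20\eta)Jh+3\ell\log t+4d\leq(1+27\eta)Jh.$$
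Therefore $\log t\leq(1+36\eta)h=(1+36\eta)(1-\ve)\log t$. This is impossible, since
$\eta\leq\ve/50$.

\medskip
{\bf The proof of Theorem \ref{th1}.} Let $C_1$ be the constant of Theorem \ref{th2}
for $\ve/2$. Put
$$P=t^{(1-\ve)n},\qquad Q=(n\log t)^{C_1}\exp\left(C_1n\,t^{-1/C_1}\right).$$
For large $C$, condition (\ref{estN}) implies that $N\geq C_0Q^2\log^4(2P)$. Suppose
that $|NA^n|<\min(p,P)$, and let $\Xi_0$ be the set given by Lemma \ref{lem1} for
$X=A^n$. Take distinct $a,a'\in A$. For every $x\in A^{n-1}$ we have
$(a-a')x\in A^n-A^n$. So the dilate of $\Xi_0$ by $a-a'$ is contained in the set $\Xi$
of Theorem \ref{th2}, formed with $n-1$ in place of $n$. This set contains a nonzero
element. Hence
$$\frac p{2P}<4p\,t^{-(1-\ve/2)(n-1)}.$$
It follows that $t^{\ve n/2-1}<8$, which is false for $t\geq2$ and $n\geq8/\ve$.

\medskip
{\bf The proof of Corollary \ref{cor1}.} We may assume that $\ve\leq1/2$. The set
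$A^{n+1}$ contains a dilate of $A^n$. So we may also assume that $n$ is the least
integer with $|A|^n\geq p^{1+\ve}$. Then $2\leq n\leq5\log p$,
$n\log|A|\leq3\log p$, and $|A|^{(1-\ve/2)n}>p$.

Case 1. $n<16/\ve$. By Proposition \ref{prop1}, $A^n$ is a basis of order $O_\ve(1)$.

Case 2. $n\geq16/\ve$. Apply Theorem \ref{th1} with $\ve/2$, and let $C_1$ be its
constant. If $C\geq C_1$, then $n|A|^{-1/C_1}\leq5$. So $NA^n=\zp$ for
$N\geq e^{5C_1}(3\log p)^{C_1}$.

In both cases the order is at most $(\log p)^C$ when $C$ is large.

\medskip
{\bf The proof of Corollary \ref{cor2}.} For infinitely many primes $p$ there is a ring
homomorphism $\Z[A]\to\zp$ that is injective on $A$ (see \cite{VWW}). Take such a prime
$p>t^n$ and apply Theorem \ref{th1} to the image of $A$.

\end{document}
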